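\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\def\qed{\hfill$\Box$}
\newcommand{\BBP}{{\mathbb P}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\Dmin}{D_{\rm min}}
\newcommand{\gap}{\vspace{0.1in}}

\title{Efficient Sphere-Covering Via a Greedy Rule:\\
A Short Proof of the Generalized Source Coding Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
{\small
\begin{quote}
Let $A^n$ carry a probability distribution, a single-letter distortion
measure and a product mass function. Kontoyiannis determined the
smallest exponential growth rate of the mass of a set whose
$D$-neighborhood has probability close to one. We give a short proof of
his theorem. The covering sets are built by a deterministic rule: add a
center whenever the probability it newly covers exceeds a fixed multiple
of its mass. The mass bound is then automatic, and the covering property
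follows from one change of measure and the law of large numbers. The
proof uses no random codebooks, types, large deviations or ergodic
decomposition. For stationary ergodic sources on abstract spaces it also
gives more than the original theorem. Almost sure covering holds without
ergodicity in blocks, and neither the distortion measure nor the mass
function needs to be bounded above.

\vspace{0.2in}

{\bf Index Terms} -- Sphere covering, greedy algorithm,
rate-distortion theory, ergodic sources.
\end{quote}
}

\section{Introduction}

Consider a probability mass function $P$ on a finite set $A$, a
distortion measure $\rho:A\times A\to[0,\infty)$, and a mass function
$M:A\to(0,\infty)$. (Abstract alphabets and dependent sources are
treated in Section~4.) For strings $x_1^n=(x_1,\ldots,x_n)$ and
$y_1^n=(y_1,\ldots,y_n)$ put
\[
\rho_n(x_1^n,y_1^n)=\frac1n\sum_{i=1}^n\rho(x_i,y_i),
\qquad
M^n(y_1^n)=\prod_{i=1}^nM(y_i),
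\]
and let $B(y_1^n,D)=\{x_1^n:\rho_n(x_1^n,y_1^n)\le D\}$. A finite set
$C$ of centers has $D$-blowup and mass
\[
[C]_D=\bigcup_{y_1^n\in C}B(y_1^n,D),
\qquad
M^n(C)=\sum_{y_1^n\in C}M^n(y_1^n).
\]
Kontoyiannis \cite{K} posed and solved the following problem:
\begin{center}
$(*)$\quad{\em Find the least exponential rate of $M^n(C_n)$ compatible
with $P^n([C_n]_D)\to1$.}
\end{center}
Three special cases explain its interest.

\gap
{\sc Example 1. (Measure Concentration)}
For $M=P$, the problem is to find the least probable sets whose blowups
fill nearly all of the space. Its solution is a converse to
concentration inequalities for product measures.

\gap
{\sc Example 2. (Lossy Data Compression)}
For $M\equiv1$ mass is cardinality, and the solution is Shannon's
rate-distortion theorem \cite{Sh}.

\gap
{\sc Example 3. (Hypothesis Testing)}
For Hamming distortion, $D=0$, $P=P_1$ and $M=P_2$, the set $C_n$ is the
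acceptance region of a test of $P_1^n$ against $P_2^n$, and the solution
is Stein's lemma.

\gap
The lower bound in $(*)$ is a short application of Jensen's inequality.
The substantial part of \cite{K} is the construction of sets attaining
it. There the centers are sampled from a product measure conditioned on
a typical set, and the waiting time for a match is estimated through
Sanov's theorem or, in general, the G\"artner-Ellis theorem. The
argument is then repeated on blocks, and finally codes for the ergodic
components of the blocked source are spliced together. The account in
\cite[Sec.~3.5]{DK} is also based on conditioned measures. For finite
memoryless sources, Kontoyiannis and Sezer \cite{KS} use instead a
weighted form of the type-covering lemma. For $M\equiv1$ there are short
proofs based on one-shot bounds \cite{KV}, soft covering \cite{SCP} and
the strong functional representation lemma \cite{LE}. Each of these
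analyzes a random codebook and then selects a good realization.

Here we fix a mass budget $\lambda$ and keep adding centers $y_1^n$
whose balls cover new probability greater than $M^n(y_1^n)/\lambda$.
Since the total probability is one, the budget is never exceeded. When
the procedure stops, every ball meets the uncovered set in probability
at most $M^n(y_1^n)/\lambda$. Averaging this inequality over the output
of a test channel shows that the uncovered set is negligible. The number
of centers and their individual masses never have to be estimated.
Moreover, the test channel appears only in the analysis, so the same
rule serves for every ergodic source.

The ingredients have a long history. Greedy covering, analyzed by
comparison with a fractional cover, is due to Lov\'asz \cite{Lo} (see
also Johnson \cite{Jo} and Stein \cite{St}), and the weighted version is
Chv\'atal's \cite{Ch}. Our averaging step is a comparison of this kind.
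Enlarging a code until it is maximal is Feinstein's method \cite{Fe},
and Csisz\'ar and K\"orner \cite{CK} derive the finite-alphabet
rate-distortion theorem from maximal channel codes. The closest
construction we know in source coding is that of Saito, Yagi and
Matsushima \cite{SYM}. They select distortion balls greedily, on finite
alphabets and without masses, and appeal to \cite{KV} for the
single-letter rate. Finally, the idea of passing through all the phases
of a block structure comes from the ergodic source coding theorems of
Gallager \cite[Sec.~9.8]{Ga} and Berger \cite[pp.~278--281]{Be}, and it
is also used in \cite{K}. We apply it to the test channel rather than to
codes, which makes the ergodic decomposition unnecessary.

Theorems~1--4 below are numbered as in the arXiv version of \cite{K}.
Section~2 states the results for finite memoryless sources and proves
the lower bound, and Section~3 proves that it is attained. Sections~4
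and~5 do the same in general. Two routine properties of the rate
function are checked in the Appendix. The proofs of the lower bounds are
essentially those of \cite{K}, and are included for completeness.

\section{The Discrete Memoryless Case}

Let $A$ be finite, and let $X_1,X_2,\ldots$ be independent and
identically distributed (IID) with law $\BBP=P^\NN$. As in \cite{K}, we
assume that every $a\in A$ has some $b(a)\in A$ with $\rho(a,b(a))=0$.
Logarithms are natural, $H$ denotes entropy and $I$ mutual information.
For $D\ge0$ the rate function is
\begin{equation}
R(D)=\inf\big\{I(X;Y)+E\log M(Y)\;:\;X\sim P,\ E\rho(X,Y)\le D\big\}.
\label{eq:R}
\end{equation}
It is finite, since $Y=b(X)$ is allowed. Write $\rho_n(x_1^n,C)$ for the
minimum of $\rho_n(x_1^n,y_1^n)$ over $y_1^n\in C$, with the value
$\infty$ if $C$ is empty.

\gap
{\sc Theorem 1.} {\em Every nonempty $C_n\subset A^n$ satisfies
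$\frac1n\log M^n(C_n)\ge R(D)$, where $D=E\rho_n(X_1^n,C_n)$.}

\gap
{\sc Theorem 2.} {\em Given $D\ge0$ and $\epsilon>0$, there are sets
$C_n\subset A^n$ with
\begin{align*}
(i)&\quad \tfrac1n\log M^n(C_n)\le R(D)+\epsilon
   \quad\text{for every } n\ge1;\\
(ii)&\quad \rho_n(X_1^n,C_n)\le D
   \quad\text{for all large } n,\ \BBP\text{-a.s.}
\end{align*}}

{\sc Remark 1.} The sets may be taken nonempty. Indeed
$R(D)\ge\inf_a\log M(a)$, so some letter $a$ has
$\log M(a)\le R(D)+\epsilon$, and an empty $C_n$ can be replaced by
$\{(a,\ldots,a)\}$. The same applies to Theorem~4.

\gap
{\sc Remark 2.} In \cite{K} Theorem~2 is proved, for convenience, when
$\rho$ vanishes exactly on the diagonal. We do not need that assumption.

\gap
{\em Proof of Theorem 1}: Let $Y_1^n$ be the point of $C_n$ nearest to
$X_1^n$, with ties broken by a fixed ordering, and let $Q_n$ be its law.
As $Y_1^n$ is a finite-valued function of $X_1^n$, we have
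$I(X_1^n;Y_1^n)=-E\log Q_n(Y_1^n)$. Jensen's inequality gives
\begin{equation}
I(X_1^n;Y_1^n)+E\log M^n(Y_1^n)
=E\log\frac{M^n(Y_1^n)}{Q_n(Y_1^n)}\le\log M^n(C_n).
\label{eq:jensen}
\end{equation}
Let $J$ be uniform on $\{1,\ldots,n\}$ and independent of $X_1^n$. Then
$X_J\sim P$, $E\rho(X_J,Y_J)=D$, $E\log M^n(Y_1^n)=nE\log M(Y_J)$, and
\[
I(X_1^n;Y_1^n)\ge\sum_{i=1}^n\big[H(X_i)-H(X_i|Y_i)\big]
=n\big[H(X_J)-H(X_J|Y_J,J)\big]\ge nI(X_J;Y_J).
\]
So the left side of (\ref{eq:jensen}) is at least $nR(D)$. \qed

\section{Proof of Theorem 2}

The following lemma is the whole construction. It does not require
finite alphabets, only that the balls be measurable and that $\inf M>0$.

\gap
{\sc Lemma 1.} {\em For any probability measure $P_n$ on $A^n$, any
$D\ge0$ and any $\lambda>0$, there is a finite set of centers $C$ with
$M^n(C)\le\lambda$ and
\begin{equation}
P_n\big(B(y_1^n,D)\setminus[C]_D\big)\le M^n(y_1^n)/\lambda
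\qquad\text{for every } y_1^n.
\label{eq:stop}
\end{equation}}

{\em Proof}: Start with $C=\emptyset$. While some $y_1^n$ violates
(\ref{eq:stop}), add it to $C$. Each addition increases $P_n([C]_D)$ by
more than it increases $M^n(C)/\lambda$. Hence
$M^n(C)/\lambda\le P_n([C]_D)\le1$ at every stage. Since each center has
mass at least $(\inf M)^n$, the procedure stops. \qed

\gap
Let $C_n$ be given by Lemma~1 with $P_n=P^n$ and
$\lambda=e^{n(R(D)+\epsilon)}$. Then $(i)$ holds.

For $(ii)$, put $r=R(D)+\epsilon/2$, and choose a pair $(X,Y)$ allowed
in (\ref{eq:R}) with $I(X;Y)+E\log M(Y)<r$. If $D=0$, then $\rho(X,Y)=0$
a.s. If $D>0$, we can arrange that $E\rho(X,Y)<D$ by replacing $Y$ with
$b(X)$ on an independent event of small probability. The strict bound
by $r$ survives, by continuity in the joint law.

Write the joint law as $P(x)Q(y)f(x,y)$, where $Q$ is the law of $Y$, so
that $E\log f(X,Y)=I(X;Y)$. Let $(X_i,Y_i)$ be IID copies of $(X,Y)$,
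and let $F_n=\prod_{i=1}^nf(X_i,Y_i)$. By the strong law of large
numbers, almost surely the event
\[
G_n=\big\{\rho_n(X_1^n,Y_1^n)\le D\ \text{ and }\
F_n\,M^n(Y_1^n)\le e^{nr}\big\}
\]
occurs for all large $n$. On $G_n$, the density $F_n$ of $(X_1^n,Y_1^n)$
with respect to $P^n\times Q^n$ is at most $e^{nr}/M^n(Y_1^n)$.
Therefore, by (\ref{eq:stop}),
\begin{align*}
\Pr\big(G_n\cap\{X_1^n\notin[C_n]_D\}\big)
&\le\sum_{y_1^n}Q^n(y_1^n)\,\frac{e^{nr}}{M^n(y_1^n)}\,
P^n\big(B(y_1^n,D)\setminus[C_n]_D\big)\\
&\le e^{nr}/\lambda\;=\;e^{-n\epsilon/2}.
\end{align*}
By the Borel-Cantelli lemma, almost surely only finitely many of these
events occur. Since $G_n$ holds for all large $n$, so does
$X_1^n\in[C_n]_D$. \qed

\gap
In Example~3 the balls are single points, and Lemma~1 produces the set
$\{y_1^n:P_2^n(y_1^n)<\lambda P_1^n(y_1^n)\}$. The greedy rule is thus
an extension of the Neyman-Pearson test to positive distortion.

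\section{The General Case}

Now let the source alphabet $A$ and the reproduction alphabet $\hat A$
be Polish spaces with their Borel $\sigma$-algebras. Let
$\rho:A\times\hat A\to[0,\infty)$ and $M:\hat A\to(0,\infty)$ be
measurable. We keep the standing assumption of \cite{K} that $\inf M>0$.
Balls, blowups and masses are defined as before, with centers in
$\hat A^n$. The source ${\bf X}=(X_1,X_2,\ldots)$ has law $\BBP$, and
$P_n$ is the law of $X_1^n$.

For a pair $(X_1^n,Y_1^n)$ with joint law $W$ and marginals $P_n$ and
$Q$, the mutual information is the relative entropy
$H(W\|P_n\times Q)$. Call
\[
I(X_1^n;Y_1^n)+E\log M^n(Y_1^n)\;\in(-\infty,\infty]
\]
the {\em cost} of the pair. Let $R_n(D)$ be the infimum of the cost over
pairs with $X_1^n\sim P_n$ and $E\rho_n(X_1^n,Y_1^n)\le D$, where
$\inf\emptyset=\infty$. For stationary $\BBP$ set
\[
R(D)=\lim_{n\to\infty}\frac1nR_n(D),
\qquad
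\Dmin=\inf\{D\ge0:R(D)<\infty\}.
\]
The next lemma, proved in the Appendix, shows in particular that the
limit exists.

\gap
{\sc Lemma 2.} {\em $(i)$ Each $R_n$ is nonincreasing and convex.

$(ii)$ If $\BBP$ is stationary, then $R_n(D)/n$ converges to
$\inf_nR_n(D)/n$ for every $D\ge0$.}

\gap
{\sc Theorem 3.} {\em Every finite nonempty $C_n\subset\hat A^n$
satisfies $\log M^n(C_n)\ge R_n(D)$, where $D=E\rho_n(X_1^n,C_n)$. For
stationary $\BBP$ it follows that $\log M^n(C_n)\ge nR(D)$.}

\gap
{\sc Theorem 4.} {\em Let $\BBP$ be stationary and ergodic. Given
$D>\Dmin$ and $\epsilon>0$, there are finite sets $C_n\subset\hat A^n$
with
\begin{align*}
(i)&\quad \tfrac1n\log M^n(C_n)\le R(D)+\epsilon
   \quad\text{for every } n\ge1;\\
(ii)&\quad P_n([C_n]_D)\to1;\\
(iii)&\quad \rho_n(X_1^n,C_n)\le D
   \quad\text{for all large } n,\ \BBP\text{-a.s.}
\end{align*}}

{\sc Remark 3.} In \cite{K}, Theorem~4 is proved for bounded $\rho$ and
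$\log M$, and Remark~4 there suggests that moment conditions should
suffice. Part $(iii)$ is obtained there under the further hypothesis
that the process of nonoverlapping $k$-blocks is ergodic for every $k$.
None of these hypotheses is needed here. The condition $D>\Dmin$
supplies all the integrability we use.

\gap
{\em Proof of Theorem 3}: The derivation of (\ref{eq:jensen}) used only
the finiteness of $C_n$, and its left side is at least $R_n(D)$ by
definition. Lemma~2~$(ii)$ gives the second claim. \qed

\section{Proof of Theorem 4}

Multiplying $M$ by a constant adds the same amount to both sides of
$(i)$, so we may assume $M\ge1$. Let $C_n$ be given by Lemma~1 with
$\lambda=e^{n(R(D)+\epsilon)}$. Then $(i)$ holds, and $(ii)$ will follow
from $(iii)$ by bounded convergence.

To prove $(iii)$ we follow Section~3, again with $r=R(D)+\epsilon/2$.
Step~1 chooses a test channel, Step~2 supplies the law of large numbers,
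and Step~3 changes the measure. We use Birkhoff's theorem in its usual
form \cite{Pe}: the averages of a stationary integrable sequence
converge a.s.\ and in $L^1$, and the limit is the mean if the sequence
is ergodic.

\subsection{Step 1: The test channel}

Pick $D_0<D$ with $R(D_0)<\infty$, and then $k$ so large that
$R_k(D_0)<\infty$ and $R_k(D)<kr$. By convexity, $R_k(D')<kr$ for some
$D'<D$. So there is a law $W$ on $A^k\times\hat A^k$, with marginals
$P_k$ and $Q$, whose cost is less than $kr$ and which has
$E_W\rho_k<D$.

Since the cost is finite, $W$ has a density $f$ with respect to
$P_k\times Q$. After a change on a null set,
$\int f(x,z)\,dQ(z)=1$ for every $x\in A^k$. Put
\[
c(x,z)=\log\big[f(x,z)M^k(z)\big].
\]
The negative part of $c$ is $W$-integrable, because $M\ge1$ and
$u\log u\ge-1/e$. The mean of $c$ is the cost. Thus $\rho_k$ and $c$ are
both $W$-integrable, and
\begin{equation}
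E_W\rho_k<D,\qquad E_W\,c<kr.
\label{eq:means}
\end{equation}

Apply this channel to every window of the source. That is, given
${\bf X}$, let $Z_0,Z_1,\ldots\in\hat A^k$ be independent, with $Z_t$
having density $f(X_{t+1}^{t+k},\cdot)$ with respect to $Q$. The pairs
$(X_{t+1}^{t+k},Z_t)$, $t\ge0$, form a stationary sequence, and each has
law $W$.

\subsection{Step 2: The law of large numbers}

Averages over $t=0,k,2k,\ldots$ need not converge to the mean, as a
periodic source shows. We therefore spend equal time in each residue
class modulo $k$. With $m=\lceil n/k^2\rceil$, let
\[
S_n=\bigcup_{j=0}^{k-1}\big\{\,ik+j\;:\;jm\le i\le(j+1)m\,\big\}.
\]
This is a disjoint union of $k$ runs. The windows $\{t+1,\ldots,t+k\}$
of run $j$ cover the positions from $jmk+j+1$ to $(j+1)mk+j+k$.
Consecutive runs leave no gap, so the windows with $t\in S_n$ cover
$\{1,\ldots,n\}$.

\gap
{\sc Lemma 3.} {\em If $g$ is $W$-integrable and
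$g_t=g(X_{t+1}^{t+k},Z_t)$, then
\[
\frac1n\sum_{t\in S_n}g_t\to\frac1k\,E_Wg\qquad\text{a.s.}
\]}

{\em Proof}: By Birkhoff's theorem, $N^{-1}\sum_{t<N}g_t$ converges
a.s.\ and in $L^1$ to some $\gamma$. Given ${\bf X}$ the $g_t$ are
independent, so Kolmogorov's zero-one law gives
$\gamma=E[\gamma|{\bf X}]$ a.s. Hence $\gamma$ is also the $L^1$ limit
of the averages of $E[g_t|{\bf X}]$. This is a fixed function of
$X_{t+1}^{t+k}$ with mean $E_Wg$, so $\gamma=E_Wg$ by the ergodicity of
$\BBP$.

For $0\le j<k$ let $T_j(N)=\sum_{i<N}g_{ik+j}$. The summands are
stationary in $i$, so $T_j(N)/N$ converges a.s.\ to a finite, possibly
random, limit $\gamma_j$. Since $\sum_jT_j(N)=\sum_{t<kN}g_t$, we have
$\sum_j\gamma_j=k\gamma$. Therefore, almost surely,
\[
\sum_{t\in S_n}g_t
=\sum_{j=0}^{k-1}\big[T_j((j+1)m+1)-T_j(jm)\big]
=m\sum_{j=0}^{k-1}\gamma_j+o(m)=mk\gamma+o(m).
\]
Divide by $n$ and use $m/n\to1/k^2$. \qed

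\subsection{Step 3: The change of measure}

Given blocks $z=(z_t)_{t\in S_n}$, place each $z_t$ on the positions
$t+1,\ldots,t+k$. Define $y(z)\in\hat A^n$ by reading, at each position
$1,\ldots,n$, the letter of the first block that covers it. Let
$Z=(Z_t)_{t\in S_n}$; the dependence of $y$ and $Z$ on $n$ is
suppressed. By conditional independence, $({\bf X},Z)$ has density
\[
F_n=\prod_{t\in S_n}f(X_{t+1}^{t+k},Z_t)
\]
with respect to $\BBP\times Q^{S_n}$.

Since $\rho\ge0$ and $M\ge1$, including the unread letters can only
increase the total distortion and the mass:
\[
\rho_n(X_1^n,y(Z))\le\frac kn\sum_{t\in S_n}\rho_k(X_{t+1}^{t+k},Z_t),
\qquad
\log\big[F_n\,M^n(y(Z))\big]\le\sum_{t\in S_n}c(X_{t+1}^{t+k},Z_t).
\]
So by Lemma~3 and (\ref{eq:means}), almost surely the event
\[
G_n=\big\{\rho_n(X_1^n,y(Z))\le D\ \text{ and }\
F_n\,M^n(y(Z))\le e^{nr}\big\}
\]
occurs for all large $n$. Bound the density on $G_n$ by
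$e^{nr}/M^n(y(z))$, integrate first over the source, and apply
(\ref{eq:stop}):
\begin{align*}
\Pr\big(G_n\cap\{X_1^n\notin[C_n]_D\}\big)
&\le\int\frac{e^{nr}}{M^n(y(z))}\,
P_n\big(B(y(z),D)\setminus[C_n]_D\big)\,dQ^{S_n}(z)\\
&\le e^{nr}/\lambda\;=\;e^{-n\epsilon/2}.
\end{align*}
As in Section~3, the Borel-Cantelli lemma now gives $(iii)$. \qed

\section*{Appendix}

{\em Proof of Lemma 2}: We use three standard facts \cite{Gr}. Relative
entropy is jointly convex; it does not increase under measurable maps;
and for a joint law $W$ with first marginal $P_n$, the quantity
$H(W\|P_n\times Q)$ is smallest when $Q$ is the second marginal.

$(i)$ Monotonicity is clear. On the convex set of joint laws $W$ with
first marginal $P_n$, the second marginal, the mean distortion and
$E_W\log M^n$ are affine in $W$. Hence the cost is convex in $W$, and
$R_n$ is convex in $D$.

$(ii)$ Take pairs of lengths $m$ and $n$ with finite costs and mean
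distortions at most $D$. Let $Q_m,Q_n$ be their second marginals and
$f_m,f_n$ their densities, normalized as in Step~1. Consider the law
with density
\[
f_m(x_1^m,y_1^m)\,f_n(x_{m+1}^{m+n},y_{m+1}^{m+n})
\]
with respect to $P_{m+n}\times Q_m\times Q_n$. Its first marginal is
$P_{m+n}$. By stationarity its two sub-blocks are distributed as the two
given pairs, so its mean distortion is at most $D$. Its mutual
information is at most its relative entropy with respect to
$P_{m+n}\times Q_m\times Q_n$, which is the sum of the two given mutual
informations. The mass terms add, and so
\[
R_{m+n}(D)\le R_m(D)+R_n(D).
\]
This is trivially true when the right side is infinite.

If $R_n(D)=\infty$ for every $n$, there is nothing more to prove.
Otherwise take a pair of some length with finite cost and mean
distortion at most $D$. Each coordinate pair $(X_i,Y_i)$ has finite
cost, by the second fact above and because $\log M$ is bounded below.
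So $R_1$ is finite at the points $E\rho(X_i,Y_i)$, whose average is at
most $D$, and $(i)$ gives $R_1(D)<\infty$. Thus $\{R_n(D)\}$ is a
real-valued subadditive sequence, and Fekete's lemma gives
$R_n(D)/n\to\inf_nR_n(D)/n$. \qed

\end{document}
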